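# K-theoretic transitions for involutions in Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Zhang proved a transition formula for affine involution Stanley symmetric functions. We show that it is the lowest-degree term of a finite, multiplicity-free identity in K-theory. The identity holds for any union of cycles of the involution, and it comes from a formula for twisted involutions in every Coxeter group. The proof uses no computer calculation. We deduce transition equations for involution Grothendieck polynomials and prove the bumpless pipe dream conjecture of Marberg, Morales and Yu. We also prove Marberg and Zhang's ω-invariance conjecture and solve their problem of finding a basis for the span of their functions.

## 1. Results

Let $n\ge2$, let $\tilde S_n$ be the affine symmetric group, and let $t_{ij}$ denote its reflections. Write $\circ$ for the Demazure product, $\lessdot$ for covers in Bruhat order, and $\hat w=w^{-1}\circ w$. The *atoms* of an involution $z$ are the shortest $w$ with $\hat w=z$. They form the set $\mathcal A(z)$, and their length is $\hat\ell(z)$. Put
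$$G_w=\sum_{w=w_1\circ w_2\circ\cdots}x_1^{\ell(w_1)}x_2^{\ell(w_2)}\cdots,\qquad \hat G_z=\sum_{\hat w=z}G_w,$$
where the factors $w_i$ are cyclically decreasing.

Up to signs, $G_w$ is Lam's affine stable Grothendieck polynomial [Lam]. Its lowest-degree part is the affine Stanley symmetric function $F_w$. The lowest-degree part of $\hat G_z$ is $\hat F_z=\sum_{w\in\mathcal A(z)}F_w$.

For an involution $z\in S_\infty$, the *involution Grothendieck polynomial* is $\hat{\mathfrak G}_z=\sum_{\hat w=z}\mathfrak G_w$, where $\mathfrak G_w$ is the Grothendieck polynomial. We set the usual parameter $\beta$ to $1$; the substitution $x_i\mapsto\beta x_i$ restores it.

### Previous results

Building on Lam and Shimozono [LS], Marberg and Zhang [MZ, Theorem 4.15] proved, with computer assistance, that
$$\sum_{z\in\Phi_p^-(y)}\hat F_z=\sum_{z\in\Phi_q^+(y)}\hat F_z\qquad(p\le q=y(p)).\tag{1}$$
The sums run over certain covers of $y$ in the Bruhat order on involutions.

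There are related cohomological formulas for finite involutions [HMP], affine fixed-point-free involutions [Z] and $\mu$-involutions [CH]. In K-theory, transition formulas are known for permutations [Las, Len] and for finite fixed-point-free involutions [MP].

Hamaker and Weigandt [HW, §1] noted in November 2026 that transition equations for $\hat{\mathfrak G}_z$ had not been written down. In the same month, Marberg, Morales and Yu [MMY] conjectured a bumpless pipe dream formula for $\hat{\mathfrak G}_z$ and proved its lowest-degree part.

### New results

Let $y$ be an involution and $E$ a set of indices with $y(E)=E$. Call an ordinary cover $y\lessdot yt_{ij}$, with $i<j$,

- *positive* if $i\in E$ and $j\notin E$;
- *negative* if $i\notin E$ and $j\in E$.

Let $\Omega_E^+(y)$ be the set of $u\ge y$ such that every cover $y\lessdot yt_{ij}\le u$ is positive. Define $\Omega_E^-(y)$ in the same way with negative covers. Let $\Psi_E^\pm(y)$ be the set of involutions in $\Omega_E^\pm(y)$. All four sets contain $y$.

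**Theorem A.** Let $y\in\tilde S_n$ be an involution, and let $E\subseteq\mathbb Z$ satisfy $E=E+n=y(E)$. Then the sets $\Psi_E^\pm(y)$ are finite, and
$$\sum_{z\in\Psi_E^-(y)}\hat G_z=\sum_{z\in\Psi_E^+(y)}\hat G_z.$$
For $E=\{p,q\}+n\mathbb Z$, cancelling $\hat G_y$ and taking the terms of degree $\hat\ell(y)+1$ gives (1).

Write $X_i=1+x_i$ and $X_E=\prod_{i\in E}X_i$.

**Theorem B.** Let $y\in S_\infty$ be an involution and $E=y(E)$ a finite set of positive integers. Then
$$X_E\sum_{z\in\Psi_E^-(y)}\hat{\mathfrak G}_z=\sum_{z\in\Psi_E^+(y)}\hat{\mathfrak G}_z,$$
and both sums are finite.

For example, $X_1X_2\hat{\mathfrak G}_{2143}=\hat{\mathfrak G}_{2143}+\hat{\mathfrak G}_{3412}+\hat{\mathfrak G}_{4231}+\hat{\mathfrak G}_{4321}$.

Both theorems follow from **Theorem C** (§4), which holds in every Coxeter group. **Theorem D** (§6) proves the conjecture of [MMY]. **Theorem E** (§7) proves [MZ, Conjecture 3.23] and gives a basis for the span of the $\hat F_z$.

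## 2. Notation

We write $[\,\cdot\,]$ for the indicator of a condition. Let $(W,S)$ be any Coxeter system, with geometric representation $V$. When $s\in S$ is fixed, $\alpha$ denotes its simple root. We use the lifting property [BB]:
$$\text{if }u<us,\text{ then }\quad u\le x\iff u\le x\circ s\iff us\le x\circ s.\tag{2}$$
In particular, if $u\lessdot v$, $u<us$ and $vs<v$, then $v=us$.

Let $*$ be an automorphism of $(W,S)$ of order at most two. It also acts on $V$ and its dual. Put
$$\iota(x)=(x^*)^{-1},\qquad I=\{x\in W:\iota(x)=x\},\qquad\hat w=\iota(w)\circ w.$$
Define atoms and $\hat\ell$ on $I$ as before.

We treat two posets $P$, under Bruhat order, at the same time.

- For $P=W$, put $x\bullet s=x\circ s$ and $\operatorname{rk}=\ell$.
- For $P=I$, put $x\bullet s=s^*\circ x\circ s$ and $\operatorname{rk}=\hat\ell$.

The following facts are standard [RS, H]. The poset $P$ is graded by $\operatorname{rk}$, and $\bullet$ extends to an action of $(W,\circ)$. If $xs>x$ (an *ascent*), then $x\bullet s$ covers $x$ in $P$. If $xs<x$ (a *descent*), then $x\bullet s=x$, and there is a unique $x_s\ne x$ with $x_s\bullet s=x$. For $P=W$ we have $x_s=xs$. For $P=I$ we have $x_s=xs$ if $s^*x=xs$, and otherwise $x_s=s^*xs<xs$.

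## 3. A recursion for Bruhat cones

Label a cover $u\lessdot us_\gamma$ in $W$ by the positive root $\gamma$, and put
$$L(u,x)=\{\gamma:u\lessdot us_\gamma\le x\}.$$
The cones spanned by these sets are the Bruhat cones studied, for finite $W$, by Jahn and Stump [JS].

We use Dyer's theorem [D]: for any reflection order on the positive roots, each Bruhat interval has a unique maximal chain with increasing labels, and this chain is lexicographically first. In particular, the increasing chain of $[u,x]$ starts with the least element of $L(u,x)$.

Suppose $us<u$ and $us\le x$, and put $v=x\circ s$. By (2), right multiplication by $s$ gives a bijection
$$\{q:u\lessdot q\le v,\ qs<q\}\longrightarrow\{q':us\lessdot q'\le x,\ q'\ne u\},\tag{3}$$
which changes the label $\gamma$ to $s\gamma$.

**Lemma 1.** If $us<u\le x$ and $v=x\circ s$, then

(i) $L(u,v)\subseteq\operatorname{cone}(L(u,x)\cup\{\alpha\})$;

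(ii) $L(u,v)\subseteq\operatorname{cone}(sL(us,x))$.

*Proof.* Let $\mu$ be a linear functional with $\mu(\alpha)\ne0$. Let $\eta$ be the functional equal to $\varepsilon>0$ on $\alpha$ and to $1$ on the other simple roots. Order the positive roots by $\mu(\gamma)/\eta(\gamma)$, breaking ties lexicographically by the coordinates of $\gamma/\eta(\gamma)$. This is a reflection order, because a positive combination of two roots lies between them. The roots with $\mu<0$ come first. For small $\varepsilon$, the root $\alpha$ comes after every other label in $[u,v]$ if $\mu(\alpha)>0$, and before them if $\mu(\alpha)<0$.

(i) We may assume $v=xs>x$. Suppose $\gamma\in L(u,v)$ lies outside the cone. Choose $\mu$ negative on $\gamma$ and positive on $L(u,x)\cup\{\alpha\}$; such a $\mu$ is obtained by adding a small multiple of the height function to a separating functional.

The increasing chain of $[u,x]$ does not end with the label $\alpha$, since $xs>x$. Appending $x\lessdot xs$ therefore gives the increasing chain of $[u,v]$. As $u\ne x$, its first label lies in $L(u,x)$. But $\gamma$ precedes all such labels, a contradiction.

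(ii) Suppose $\gamma\in L(u,v)$ lies outside the cone. Similarly choose $\mu$ negative on $\gamma$ and positive on $sL(us,x)$. The latter set contains $-\alpha$, so $\mu(\alpha)<0$. The first label $\gamma'$ of the increasing chain of $[u,v]$ satisfies $\mu(\gamma')<0$.

This chain does not use $\alpha$: that label would have to come first, whereas $us<u$. Since $vs<v$, it follows from (2), working down the chain, that every element of the chain has $s$ as a descent. By (3), $\gamma'\in sL(us,x)$, so $\mu(\gamma')>0$, a contradiction. ∎

A *half-space* is a subset $H=\{\lambda\le0\}$ or $H=\{\lambda>0\}$ of $V$, where $\lambda$ is a linear functional, possibly zero. Define
$$f_{u,H}(x)=[\,u\le x\text{ and }L(u,x)\subseteq H\,].$$
For $P=W$, call every pair $(y,H)$ *admissible*. For $P=I$, call $(y,H)$ admissible if $y\in I$ and $(yH)^*=H$. In both cases $f_{y,H}$ is defined using covers in $W$.

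The next proposition is the key step: the recursion on $I$ is the same as on $W$.

**Proposition 2.** Let $(y,H)$ be admissible, $x\in P$ and $s\in S$. Put $a=[\alpha\in H]$ and $b=[-\alpha\notin H]$. Then
$$f_{y,H}(x\bullet s)=\begin{cases}a\,f_{y,H}(x)&\text{if }ys>y,\\ f_{y_s,sH}(x)+b\,f_{y,H}(x)&\text{if }ys<y.\end{cases}\tag{4}$$
In the second case $(y_s,sH)$ is admissible.

*Proof for $P=W$.* Put $v=x\circ s$. If $ys>y$, then (2) shows that $y\le v$ if and only if $y\le x$, and that in this case $L(y,v)=L(y,x)\cup\{\alpha\}$. This gives the first line.

Let $ys<y$. All terms vanish unless $ys\le x$, so assume this. A cover $q\le v$ of $y$ with $qs>q$ satisfies $q\le x$. Hence, if $y\not\le x$, then (3) gives $L(y,v)=sL(ys,x)$, and (4) follows.

Now let $y\le x$. By (3),
$$-\alpha\in sL(ys,x)\subseteq L(y,v)\cup\{-\alpha\}.$$
If $-\alpha\in H$, this inclusion and Lemma 1(ii) give $f_{y,H}(v)=f_{ys,sH}(x)$.

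If $-\alpha\notin H$, then $f_{ys,sH}(x)=0$ and $H+\mathbb R_{\ge0}\alpha\subseteq H$. The set $L(y,v)$ contains $L(y,x)$ and contains no multiple of $\alpha$. So Lemma 1(i) gives $f_{y,H}(v)=f_{y,H}(x)$.

*Proof for $P=I$.* For $u,x\in W$ we have $L(\iota u,\iota x)=(uL(u,x))^*$. Hence, for any half-space $H'$,
$$f_{u,H'}(x)=f_{\iota u,(uH')^*}(\iota x).\tag{5}$$
When $(uH')^*=H$, this turns the case already proved into a left-handed rule:
$$f_{u,H'}(s^*\circ x)=\begin{cases}a\,f_{u,H'}(x)&\text{if }s^*u>u,\\ f_{s^*u,H'}(x)+b\,f_{u,H'}(x)&\text{if }s^*u<u.\end{cases}$$
This rule applies to both $(y,H)$ and $(ys,sH)$. We evaluate $f_{y,H}(s^*\circ x\circ s)$ by applying the right-handed rule and then the left-handed one.

If $ys>y$, the result is $a^2f_{y,H}(x)=a f_{y,H}(x)$.

Suppose $s^*y=ys<y$. Then $y\alpha=-\alpha^*$, so admissibility shows that $\alpha\in H$ if and only if $-\alpha\in H$. Thus $sH=H$ and $a+b=1$, and $(ys,sH)$ is admissible. The result is $(a+b)f_{ys,H}(x)+bf_{y,H}(x)$, as required.

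Finally, suppose $s^*ys<ys<y$. The pair $(y_s,sH)$ is admissible because $(s^*yH)^*=sH$. The result is
$$f_{y_s,sH}(x)+b\,f_{ys,sH}(x)+b\,f_{s^*y,H}(x)+b\,f_{y,H}(x).$$
Since $\iota x=x$, the two middle terms are equal by (5). All four terms are nonnegative integers, and their sum is $f_{y,H}(x\bullet s)\le1$. So both middle terms vanish. ∎

**Lemma 3.** If $(y,H)$ is admissible and $H^c=V\setminus H$, then for $x\in P$,
$$f_{y,H}(x)=\sum_{z\in P,\ z\le x}(-1)^{\operatorname{rk}z-\operatorname{rk}y}f_{y,H^c}(z).$$

*Proof.* Call the right side $g_{y,H}(x)$. Both sides equal $[y=1]$ at $x=1$, so it suffices to show that $g$ satisfies (4).

Taking $H=V$ in (4) gives the lifting property for $P$. Thus $\{z\in P:z\le x\bullet s\}$ is the disjoint union of the pairs $\{z,z\bullet s\}$ with $z\le x$ and $zs>z$. Therefore
$$g_{y,H}(x\bullet s)=\sum_{z\le x}(-1)^{\operatorname{rk}z-\operatorname{rk}y}\bigl(f_{y,H^c}(z)-f_{y,H^c}(z\bullet s)\bigr),$$
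where the terms with $zs<z$ are zero.

Replacing $H$ by $H^c$ replaces $a,b$ by $1-a,1-b$. By (4), the expression in parentheses is $af_{y,H^c}(z)$ if $ys>y$, and $bf_{y,H^c}(z)-f_{y_s,sH^c}(z)$ otherwise. Summing gives (4) for $g$. ∎

## 4. The transition formula in any Coxeter group

Let $K$ be the group of all functions $W\to\mathbb Z$, with operators $(\pi_sf)(w)=f(w\circ s)$ and $T_s=1-\pi_s$. Infinite sums in $K$ will always be finite at each point. For $u\in W$ and $z\in I$, put
$$\xi_u(w)=(-1)^{\ell(u)}[u\le w],\qquad \hat\xi_z(w)=(-1)^{\hat\ell(z)}[z\le\hat w].$$
For a Weyl group, $K$ is the Kostant–Kumar model of the K-theory of the flag variety [KK], and the $\xi_u$ are the Schubert classes up to sign.

By lifting, $T_s\xi_u$ is $\xi_u+\xi_{us}$ for a descent and $0$ for an ascent. The same holds for $\hat\xi_z$, with $z_s$ in place of $us$. So for $w=s_1\circ\cdots\circ s_k$,
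$$(T_{s_1}\cdots T_{s_k}\xi_u)(1)=[w=u],\qquad(T_{s_1}\cdots T_{s_k}\hat\xi_z)(1)=[\hat w=z].\tag{6}$$
These evaluations determine an element of $K$. Hence $\hat\xi_z=\sum_{\hat u=z}\xi_u$.

For a linear functional $\lambda$ on $V$, put
$$\chi_{u,\lambda}=f_{u,\{\lambda\le0\}},\qquad D_s^\lambda=\pi_s-[\lambda(\alpha)<0].$$
Proposition 2 for $P=W$ becomes
$$D_s^\lambda\chi_{y,\lambda}=\begin{cases}[\lambda(\alpha)=0]\,\chi_{y,s\lambda}&\text{if }ys>y,\\ \chi_{y_s,s\lambda}&\text{if }ys<y.\end{cases}\tag{7}$$

**Lemma 4.** There is a unique family of additive operators $X_\lambda$ on $K$ with $(X_\lambda f)(1)=f(1)$ and
$$D_s^\lambda X_\lambda=X_{s\lambda}D_s^{-\lambda}.\tag{8}$$
More generally, let $N$ be an abelian group with operators $\pi_s$ and $X_\lambda$ satisfying (8), for $\lambda$ in one $W$-orbit. Let $e:N\to K$ be additive, commute with each $\pi_s$, and satisfy $e(X_\lambda g)(1)=e(g)(1)$. Then $e$ commutes with each $X_\lambda$.

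*Proof.* The function $\chi_{u,-\lambda}$ is supported on $\{x\ge u\}$ and equals $1$ at $u$. So every $f\in K$ is uniquely a sum $\sum c_u\chi_{u,-\lambda}$. Define $X_\lambda f=\sum c_u\chi_{u,\lambda}$. This preserves the value at $1$, and (7) gives (8).

For the general statement, (8) gives
$$e(X_\lambda g)(w\circ s)=[\lambda(\alpha)<0]\,e(X_\lambda g)(w)+e(X_{s\lambda}D_s^{-\lambda}g)(w).$$
The functions $X_\lambda e(g)$ satisfy the same recursion and have the same values at $1$. Induct on $\ell(w)$. Taking $N=K$ and $e$ the identity gives uniqueness. ∎

In type A, the operators we need will turn out to be multiplication by $X_E$. For general $\lambda$, the operator $X_\lambda$ depends only on the signs of $\lambda$ on the roots, and need not be multiplication by a line bundle.

Define
$$\Omega_\lambda^\pm(y)=\{u\ge y:\pm\lambda>0\text{ on }L(y,u)\}.$$
Lemma 3 for $P=W$ gives $\chi_{y,\pm\lambda}=(-1)^{\ell(y)}\sum_{u\in\Omega^\pm_\lambda(y)}\xi_u$. Hence, for all $y\in W$,
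$$X_\lambda\sum_{u\in\Omega_\lambda^-(y)}\xi_u=\sum_{u\in\Omega_\lambda^+(y)}\xi_u.\tag{9}$$
This is an identity of the kind proved by Lascoux and Lenart for permutations. The main theorem says that it stays true when we discard the indices outside $I$ and replace $\xi$ by $\hat\xi$.

**Theorem C.** For any $(W,S,*)$, any $y\in I$, and any $\lambda$ with $(y\lambda)^*=\lambda$,
$$X_\lambda\sum_{z\in\Omega_\lambda^-(y)\cap I}\hat\xi_z=\sum_{z\in\Omega_\lambda^+(y)\cap I}\hat\xi_z.$$

*Proof.* Put $\hat\chi_{y,\lambda}(w)=\chi_{y,\lambda}(\hat w)$. By Lemma 3 for $P=I$, the assertion is that
$$\Delta_{y,\lambda}=X_\lambda\hat\chi_{y,-\lambda}-\hat\chi_{y,\lambda}$$
vanishes. It vanishes at $w=1$, where both terms equal $[y=1]$.

Since $\widehat{w\circ s}=\hat w\bullet s$, Proposition 2 for $P=I$ shows that the functions $\hat\chi_{y,\lambda}$ satisfy (7), with $y_s$ now taken in $I$. By (8), the functions $\Delta_{y,\lambda}$ satisfy it too. So $\Delta_{y,\lambda}(w\circ s)$ is a linear combination of values $\Delta_{y',\lambda'}(w)$, for pairs $(y',\lambda')$ satisfying the hypothesis. Induction on $\ell(w)$ finishes the proof. ∎

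To compare with (1), we describe the lowest terms using atoms.

**Lemma 5.** Let $z$ cover $y$ in $I$, and let $(y,H)$ be admissible. If $v\in\mathcal A(y)$ and $v\lessdot vs_\gamma\in\mathcal A(z)$, then $f_{y,H}(z)=[\gamma\in H]$.

*Proof.* Induct on $\hat\ell(z)$. Put $w=vs_\gamma$ and choose $s$ with $ws<w$. Then $s$ is a descent of $z$, and $ws\in\mathcal A(z_s)$.

If $v=ws$, then $\gamma=\alpha$ and $z=y\bullet s$, so (4) gives the claim.

Otherwise $vs<v$, $vs\in\mathcal A(y_s)$, and the cover $vs\lessdot ws$ has label $s\gamma$. The elements $y$ and $z_s$ are distinct and have equal rank, so $f_{y,H}(z_s)=0$. By (4) and induction, $f_{y,H}(z)=f_{y_s,sH}(z_s)=[s\gamma\in sH]$. ∎

## 5. Proofs of Theorems A and B

Take $*$ trivial and $W=S_\infty$ or $\tilde S_n$. Let $\lambda_E$ be the functional whose value on the positive root of $t_{ij}$, for $i<j$, is $[i\in E]-[j\in E]$. Then $w\lambda_E=\lambda_{w(E)}$ and $\Omega^\pm_{\lambda_E}=\Omega_E^\pm$.

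Consider the Demazure operators
$$\pi_i=(X_{i+1}-X_i)^{-1}(X_{i+1}-X_is_i).$$
They are idempotent and satisfy the braid relations, so $\pi_w$ is defined for $w\in W$. The operator $\pi_i$ commutes with $X_iX_{i+1}$ and with $X_j$ for $j\ne i,i+1$. Direct calculation gives
$$\pi_iX_i=X_{i+1}(\pi_i-1),\qquad(\pi_i-1)X_{i+1}=X_i\pi_i.\tag{10}$$
Thus the elements $X_E$ satisfy (8) with $\lambda=\lambda_E$.

**Proof of Theorem B.** Define $e:\mathbb Z[x_1,x_2,\dots]\to K$ by $e(g)(w)=(\pi_wg)(0)$. It commutes with the $\pi_i$, so Lemma 4 gives $e(X_Eg)=X_{\lambda_E}e(g)$.

The Grothendieck polynomials form a basis of the polynomial ring. They satisfy $\mathfrak G_u(0)=[u=1]$, and $\pi_i\mathfrak G_u$ is $-\mathfrak G_{us_i}$ for a descent and $\mathfrak G_u$ for an ascent. Hence $e(\mathfrak G_u)=\xi_u$. It follows that $e$ is injective and $e(\hat{\mathfrak G}_z)=\hat\xi_z$.

Suppose $y\in S_N$ and $E\subseteq\{1,\dots,N\}$. If $u\ge y$ involves some $s_j$ with $j>N$, then $u\ge ys_j$ by the subword property. This cover is neither positive nor negative. So $\Omega_E^\pm(y)\subseteq S_{N+1}$, and Theorem C gives the result. ∎

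In the same way, (9) gives
$$X_E\sum_{u\in\Omega_E^-(y)}\mathfrak G_u=\sum_{u\in\Omega_E^+(y)}\mathfrak G_u.\tag{11}$$

**Proof of Theorem A.** Here the $X_i$, for $i\in\mathbb Z/n$, are indeterminates unrelated to the variables of $G_w$, and $X_E$ is the product over the residues in $E$.

Let $\tilde S_n$ act on $R=\mathbb Z[X_i]$ by permuting residues. Inside the twisted group ring $\operatorname{Frac}(R)\rtimes\tilde S_n$, the $\pi_w$ are left linearly independent by triangularity. By (10), $\mathbb K=\bigoplus_wR\pi_w$ is a subring.

Let $\mathfrak m\subset R$ be the ideal generated by the $X_i-1$. Identify $K$ with the additive maps $f:\mathbb K\to\mathbb Z$ vanishing on $\mathfrak m\mathbb K$, via $f(w)=f(\pi_w)$. Then $\mathbb K$ acts on $K$ by $(cf)(d)=f(dc)$. Each $\pi_i$ acts as before, and $X_E$ acts as $X_{\lambda_E}$ by Lemma 4.

For $J\subsetneq\mathbb Z/n$, let $T_J$ be the cyclically decreasing product of the $T_i=1-\pi_i$ with $i\in J$. Put $\kappa_r=\sum_{|J|=r}T_J$ for $0\le r<n$. We claim that
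$$\kappa_rX_j\equiv\kappa_r\pmod{\mathfrak m\mathbb K}.\tag{12}$$
This property is due to Lam, Schilling and Shimozono [LSS]; here is a direct proof. By (10),
$$T_iX_i=X_{i+1}T_i+X_i,\qquad T_iX_{i+1}=X_iT_i-X_i.$$
Move $X_j$ to the left through $T_J$.

- If $j-1\in J$, then $T_JX_j\equiv T_J-T_{J\setminus\{j-1\}}$.
- If $j-1\notin J$, then $T_JX_j\equiv T_J+\sum_cT_{J\setminus\{c\}}$. Here $c$ ranges over the maximal, possibly empty, run $j,j+1,\dots$ in $J$.

Sum over $|J|=r\ge1$. Each $J'$ with $|J'|=r-1$ and $j-1\notin J'$ occurs once with a minus sign. It also occurs once with a plus sign, with $c$ the first of $j,j+1,\dots$ not in $J'$. This $c$ differs from $j-1$ because $|J'|\le n-2$. This proves (12).

Now define
$$\Gamma(f)=\sum_{r_1,r_2,\dots}f(\kappa_{r_1}\kappa_{r_2}\cdots)\,x_1^{r_1}x_2^{r_2}\cdots,$$
summing over sequences that are eventually zero. Each coefficient involves finitely many values of $f$. By (6), $\Gamma(\hat\xi_z)=\hat G_z$. By (12), $\kappa_r\mathfrak m\mathbb K\subseteq\mathfrak m\mathbb K$, so $\Gamma(X_Ef)=\Gamma(f)$. Applying $\Gamma$ to Theorem C proves the identity.

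*Finiteness.* Suppose $\Psi_E^+(y)\ne\{y\}$. Then it contains a cover of $y$ in $I$. Comparing terms of degree $\hat\ell(y)+1$ shows that $\Psi_E^-(y)$ also contains such a cover $z_0$. No element of $\Psi_E^+(y)$ lies above $z_0$.

Every reduced word of length greater than $\binom n2$ contains all the generators. So every sufficiently long reduced word contains a reduced word for $z_0$ as a subword. Hence $\Psi^+_E(y)$ is finite. The same argument applies to $\Psi_E^-(y)$.

*Comparison with (1).* In [MZ], $\Phi_r^+(y)$ consists of the covers of $y$ in $I$ of the form $\tau^n_{rj}(y)$, and $\Phi_r^-(y)$ of those of the form $\tau^n_{ir}(y)$. Here $i<r<j$, the indices $i,j$ lie outside $\{r,y(r)\}+n\mathbb Z$, and the $\tau_{ij}^n$ are their covering transformations.

Let $z$ cover $y$ in $I$. There are $v\in\mathcal A(y)$ and $i<j$ with $v\lessdot vt_{ij}\in\mathcal A(z)$ [MZ, Theorem 4.6]. Then $z=\tau^n_{ij}(y)$ by [M, Theorem 8.10]. By Lemma 5, $z\in\Psi_E^\pm(y)$ exactly when $[i\in E]-[j\in E]=\pm1$. This number is the same for all pairs $(i,j)$ with $z=\tau^n_{ij}(y)$ [MZ, Lemma 4.12].

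So for $E=\{p,q\}+n\mathbb Z$, the covers in $\Psi_E^\pm(y)$ form the set $\Phi_p^\pm(y)\cup\Phi_q^\pm(y)$. By [MZ, Lemma 4.14(c)], these two sets are $\Phi_q^+(y)$ and $\Phi_p^-(y)$. ∎

## 6. The Marberg–Morales–Yu conjecture

Identify $n\times n$ bumpless pipe dreams with alternating sign matrices, so that the upward elbows are the entries $-1$. Let $\mathcal B(w)$ be the set of these, reduced or not, whose Demazure product is $w\in S_n$ [W]. Transposition maps $\mathcal B(w)$ to $\mathcal B(w^{-1})$.

The set $\mathcal B(w)$ contains the permutation matrix $P_w$, which has ones at $(i,w(i))$. The blank tiles of $P_w$ form the diagram
$$D(w)=\{(i,j):j<w(i),\ i<w^{-1}(j)\}.$$

The following is the conjecture of [MMY, §1.2], written with $\beta=1$. Note that $X_{\{i,i\}}=X_i$.

**Theorem D.** For every involution $z\in S_n$,
$$\hat{\mathfrak G}_z=\sum_{\substack{A\in\mathcal B(z)\\A=A^{\mathsf T}}}\ \prod_{\substack{i\ge j\\(i,j)\text{ blank}}}(X_{\{i,j\}}-1)\prod_{\substack{i\ge j\\A_{ij}=-1}}X_{\{i,j\}}.$$

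We use two results of Weigandt [W], which follow work of Lascoux: her formula for $\mathfrak G_w$, and the transition bijection that proves it.

**(W1)** $\displaystyle\mathfrak G_w=\sum_{A\in\mathcal B(w)}\prod_{(i,j)\text{ blank}}(X_i-1)\prod_{A_{ij}=-1}X_i$.

**(W2)** Let $w\ne1$, let $(q,p)$ be the lexicographically last cell of $D(w)$, and put $w^\flat=wt_{q,w^{-1}(p)}$. Let $U(w)$ consist of the products $w^\flat t_{i_1q}\cdots t_{i_kq}$, where $k\ge0$, $i_1<\dots<i_k<q$, and $w^\flat\lessdot w^\flat t_{i_jq}$ for all $j$. Then
$$A\mapsto A+P_{w^\flat}-P_w$$
is a bijection $\mathcal B(w)\to\bigsqcup_{u\in U(w)}\mathcal B(u)$. Each $A\in\mathcal B(w)$ has a blank or a $-1$ at $(q,p)$, and it has a blank exactly when its image lies in $\mathcal B(w^\flat)$. The bijection removes this blank or $-1$, and otherwise preserves the positions of all blanks and entries $-1$.

Together these give
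$$X_q\sum_{u\in U(w)}\mathfrak G_u=\mathfrak G_{w^\flat}+\mathfrak G_w.\tag{13}$$
We need two observations about these definitions.

**(a)** The only cover of $w^\flat$ of the form $w^\flat t_{qj}$ with $j>q$ is $w$. This holds because $w^\flat$ is increasing after position $q$.

**(b)** The matrices $P_u-P_{w^\flat}$, for $u\in U(w)$, are supported in the upper left $q\times p$ block. They depend only on that block of $P_{w^\flat}$.

**Proof of Theorem D.** Call the right side $B_z$. By (W1), $\mathcal B(1)=\{P_1\}$, so $B_1=1$.

Let $z\ne1$, let $(q,p)$ be the last cell of $D(z)$, and put $E=\{p,q\}$. Since $D(z)$ is symmetric, $p\le q$.

*Claim.* There is an involution $y<z$ with $y(E)=E$ and $\Psi_E^+(y)=\{y,z\}$, such that $\theta(A)=A+P_y-P_z$ is a bijection
$$\mathcal B(z)\longrightarrow\bigsqcup_{u\in\Omega_E^-(y)}\mathcal B(u).$$
It removes the blanks or entries $-1$ at $(q,p)$ and $(p,q)$, and preserves all the others. Moreover, $\theta(A)\in\mathcal B(y)$ exactly when these cells are blank in $A$.

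*Case $p=q$.* The permutation $y=z^\flat$ is obtained by deleting the cycle $(q,z(q))$ from $z$, so it is an involution fixing $q$. By (a), its only positive cover is $z$. Bruhat intervals of length two have two middle elements, so $\Omega_E^+(y)=\{y,z\}$. Comparing (11) with (13), and using linear independence of the $\mathfrak G_u$, gives $U(z)=\Omega_E^-(y)$. The claim is now (W2).

*Case $p<q$.* Put $m=z(q)$ and $r=z(p)$. Since $(q,p)\in D(z)$ and $(q,q)\notin D(z)$, we have $p<m\le q<r$.

Let $v=z^\flat$. Then $D(v)=D(z)\setminus\{(q,p)\}$, so the last cell of $D(v^{-1})$ is again $(q,p)$. Put $y=(v^{-1})^\flat$. These permutations agree with $z$ outside $Q=\{p,m,q,r\}$. Their patterns on $Q$ are:

| | $z$ | $v$ | $v^{-1}$ | $y$ |
|---|---|---|---|---|
| $m<q$ | 4321 | 4312 | 3421 | 3412 |
| $m=q$ | 321 | 312 | 231 | 213 |

In particular, $y$ is an involution with $y(p)=q$.

We first show that
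$$\Omega_E^+(y)=\{y,v,v^{-1},z\}.\tag{14}$$
By (a), the only cover $yt_{qj}$ with $j>q$ is $v^{-1}$. Taking inverses, the only cover $yt_{pj}$ with $j>p$ is $v$. Both are positive.

An element of $\Omega_E^+(y)$ of length $\ell(y)+2$ must therefore cover both $v$ and $v^{-1}$. The two transpositions involved have product $v^{\pm2}$, so they are supported in $Q$. By the table, the only such element is $z$, and $z$ does belong to $\Omega_E^+(y)$. An interval of length three has at least two coatoms, so there are no longer elements. This proves (14).

Now apply (W2) to $z$, and let $u\in U(z)$. By (b), the matrices and diagrams of $u$ and $v$ agree in all columns after column $p$. So the transposed form of (W2) applies to $u$ at the cell $(p,q)$. It adds the matrix $P_y-P_v$, which does not depend on $u$.

Composing the two steps shows that $\theta$ maps $\mathcal B(z)$ onto $\bigcup_{x\in U}\mathcal B(x)$, where
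$$U=\bigcup_{u\in U(z)}U(u^{-1})^{-1}.$$
The union defining $U$ is disjoint because $\theta$ is injective. The assertions about blanks and entries $-1$ follow from (W2). It remains to identify $U$.

Define $u'$ by $P_{u'}=P_u+P_y-P_v$. The transposed bijections and (W1) give
$$X_p\sum_{x\in U}\mathfrak G_x=\sum_{u\in U(z)}(\mathfrak G_u+\mathfrak G_{u'}).$$
The matrices $P_y$ and $P_v$ differ only in columns $q$ and $r$. By (b), it follows that $\{u':u\in U(z)\}=U(v^{-1})$. Multiply by $X_q$, and apply (13) to $z$ and to $v^{-1}$:
$$X_E\sum_{x\in U}\mathfrak G_x=\mathfrak G_z+\mathfrak G_v+\mathfrak G_{v^{-1}}+\mathfrak G_y.$$
Comparing with (11) and (14) gives $U=\Omega_E^-(y)$. This proves the claim.

Since $P_y-P_z$ is symmetric, $\theta$ restricts to a bijection on symmetric matrices. A symmetric matrix can lie in $\mathcal B(u)$ only if $u$ is an involution, and its tiles at $(q,p)$ and $(p,q)$ are either both blank or both not blank. Hence
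$$B_z=(X_E-1)B_y+X_E\sum_{u\in\Psi_E^-(y)\setminus\{y\}}B_u.$$
By Theorem B, the polynomials $\hat{\mathfrak G}$ satisfy the same recurrence.

Finally, induct on the pair $(|\mathcal B(z)|,\ell(z))$ in lexicographic order. If $|\Omega_E^-(y)|>1$, every index on the right has a smaller first coordinate. Otherwise the only index is $y$, which has the same first coordinate and smaller length. ∎

## 7. The span of the functions $\hat F_z$

For a symmetric function $g$, let $\bar g$ be obtained by deleting every monomial with an exponent at least $n$. Let $p_\nu$ denote the power sum symmetric functions.

**Theorem E.**

(i) For every involution $z\in\tilde S_n$, we have $\sum_{w\in\mathcal A(z)}F_{w^{-1}}=\hat F_z$. In the notation of [MZ], $\omega^+(\hat F_z)=\hat F_z$.

(ii) The $\mathbb Q$-span of the $\hat F_z$ has basis $\{\bar p_\nu\}$, where $\nu$ runs over the partitions into odd parts less than $n$.

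*Proof.* Let $\mathbb A$ be the nilCoxeter algebra of $\tilde S_n$ over $\mathbb Q$, with basis $A_w$. Let
$$\Lambda=\mathbb Q[h_1,\dots,h_{n-1}]=\mathbb Q[p_1,\dots,p_{n-1}].$$
Under the Hall inner product, $\Lambda$ is graded dual to the span of the $m_\nu$ with $\nu_1<n$, which contains all $F_w$. We use two facts from [Lam].

- There is an algebra map $\phi:\Lambda\to\mathbb A$ with $\phi(g)=\sum_w\langle g,F_w\rangle A_w$. For $r<n$, it sends $h_r$ and $e_r$ to the sums of the cyclically decreasing and cyclically increasing elements of length $r$, respectively.
- The $F_w$ for which $w$ has no right descent among $s_1,\dots,s_{n-1}$ are linearly independent.

Let $M$ be the graded right $\mathbb A$-module with basis $b_z$ indexed by involutions, where $b_zA_s=b_{z\bullet s}$ for an ascent and $b_zA_s=0$ for a descent. Then
$$b_1\phi(g)=\sum_z\langle g,\hat F_z\rangle b_z.$$
So $J=\{g:b_1\phi(g)=0\}$ is a homogeneous ideal of $\Lambda$, and its orthogonal complement is the span of the $\hat F_z$.

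(i) Take a proper subset of $\mathbb Z/n$, with maximal runs $[c,d]$. Its cyclically decreasing and cyclically increasing products are both atoms of $\prod t_{c,d+1}$. Hence $h_r-e_r\in J$ for $r<n$. As $J$ is an ideal, $g-\omega g\in J$ for all $g\in\Lambda$, where $\omega$ is the usual involution.

The anti-automorphism $A_w\mapsto A_{w^{-1}}$ exchanges $\phi(h_r)$ and $\phi(e_r)$. Thus $\langle\omega g,F_w\rangle=\langle g,F_{w^{-1}}\rangle$, and (i) follows.

(ii) Since $\omega p_{2k}=-p_{2k}$, the ideal $J$ contains the even power sums of degree less than $n$. So $\Lambda/J$ is a quotient of the polynomial ring on the $d=\lfloor n/2\rfloor$ odd power sums. If it were a proper quotient, its part of degree at most $N$ would have dimension $O(N^{d-1})$. We show that this is impossible.

The linear independence above says that $\mathbb A=\phi(\Lambda)+\sum_{i=1}^{n-1}\mathbb AA_{s_i}$. By induction on degree, $\mathbb A=\sum_{w\in S_n}\phi(\Lambda)A_w$. Since $M=b_1\mathbb A$, we obtain
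$$\dim M_{\le N}\le n!\,\dim(\Lambda/J)_{\le N}.$$
On the other hand, the involutions $\prod_{i=1}^dt_{2i-1,\,2i+k_in}$ with $0\le k_i\le k$ are distinct and have length $O(k)$. So $\dim M_{\le N}\ge cN^d$ for some $c>0$ and all large $N$.

Therefore $J$ is generated by the even power sums. Up to scalars, the $\bar p_\nu$ with $\nu_1<n$ form the basis dual to the basis $p_\nu$ of $\Lambda$. This gives (ii). ∎
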